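\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=3cm,top=2.5cm,bottom=2.5cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\dKR}{d_{\mathrm{KR}}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pack}{pack}

\title{\bf Sharp Poisson approximation for the intersection point process of Poisson hyperplanes}
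\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Consider those hyperplanes of a stationary and isotropic Poisson hyperplane process in $\RR^d$ of intensity $t$ that hit the centred ball of radius $t^{-d/(d+1)}$. Baci, Bonnet and Th\"ale showed that their intersection points converge to a Poisson process with power-law intensity. We determine the order of the total variation distance between the two processes outside a ball of radius $r$, uniformly in $0<r\le1$. The approximation holds if and only if $r\gg t^{-\frac{d-1}{d(d+1)}}$, and we compute the limit of the distance at the critical scale. The order of the Kantorovich--Rubinstein distance is determined as well, up to a factor $\sqrt{\ln(\ee/r)}$ if $d=3$. The convex hull converges in total variation at the exact rate $t^{-1/(d+1)}$. All moments of its face numbers converge at least as fast, which proves a conjecture of Baci, Bonnet and Th\"ale.
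\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Poisson hyperplane processes are one of the basic models of stochastic geometry, see the monographs \cite{HS,SW}. This paper is about the outermost vertices of the arrangement formed by finitely many such hyperplanes. The subject comes from computational geometry. For several models of random lines in the plane, the convex hull of all crossing points has a bounded expected number of vertices \cite{BB,DT,GLS}, and a bound of this kind in dimension three was announced in \cite{Steiger}.

Fix $d\ge2$, take a stationary and isotropic Poisson hyperplane process in $\RR^d$ of intensity $t$, and discard the hyperplanes that miss the centred ball of radius $R=t^{-d/(d+1)}$. The mean number of remaining hyperplanes is
\[
n:=2tR=2t^{\frac1{d+1}} .
\]
Let $\Xi$ be the process of points in which $d$ of them meet. Baci, Bonnet and Th\"ale \cite{BBT} proved that $\Xi$ converges in distribution, as $t\to\infty$, to a Poisson process $\zeta$ on $\RR^d\setminus\{0\}$ with density $C_d\|x\|^{-(d+1)}$. Write $\Xi^r$ and $\zeta^r$ for the restrictions to $\{\|x\|>r\}$, so that $\zeta^r$ has about $1/r$ points. The quantitative form of their result \cite[Theorem 5.1]{BBT} is the bound
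\begin{equation}\label{eq:old}
\dKR(\Xi^r,\zeta^r)\le C\,n^{-1}\ln(n)\,r^{-3},\qquad R<r<1,
\end{equation}
on the Kantorovich--Rubinstein distance, which dominates the total variation distance $\dTV$ between the laws. For $r\ge1/n$, their proof allows $r^{-3}$ to be replaced by $r^{-2}$. We know of no later improvement and of no lower bound. Our main result gives the true size of the error and the exact range of $r$ in which the limit theorem holds. Put
\[
\beta:=\frac1{n^{d-1}r^d},\qquad
L:=\begin{cases}\sqrt{\ln(\ee/r)}&\text{if }d=3,\\ 1&\text{otherwise.}\end{cases}
\]

\begin{maintheorem}[Theorems \ref{thm:upper}, \ref{thm:lower} and \ref{thm:window}]
There are $c,C,t_0>0$, depending only on $d$, such that for all $t\ge t_0$ and $0<r\le1$,
\begin{align*}
c\min\Big\{1,\frac{L}{nr}+\beta\Big\}&\le\dTV(\Xi^r,\zeta^r)\le C\min\Big\{1,\frac{L}{nr}+\beta\Big\},\\
c\min\Big\{\frac1r,\frac{1}{nr^{3/2}}+\beta\Big\}&\le\dKR(\Xi^r,\zeta^r)\le C\min\Big\{\frac1r,\frac{L}{nr^{3/2}}+\beta\Big\}.
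\end{align*}
Moreover, with the constant $a_d>0$ given in \eqref{eq:ad},
\[
\lim_{t\to\infty}\ \sup_{0<r\le1}\big|\dTV(\Xi^r,\zeta^r)-(1-\ee^{-a_d\beta})\big|=0 .
\]
\end{maintheorem}

For fixed $r$ both distances are thus of exact order $t^{-1/(d+1)}$. The $k$ outermost points of $\Xi$ are indistinguishable from those of $\zeta$ as long as $k\ll n^{1-1/d}$, and no longer. The argument of \cite{BBT} reaches $k\ll\sqrt{n/\ln n}$, so the gain in the upper bound is logarithmic in the plane and polynomial for $d\ge3$. One case is not completely settled: for $d=3$ our two bounds on $\dKR$ differ by a factor of at most a constant times $\sqrt{\ln(\ee/r)}$.

The two terms have different origins. The quantity $\beta$ is the order of the mean number of $d$-tuples of points of $\Xi^r$ that lie on one of the hyperplanes. Such a tuple spans a hyperplane passing very close to the origin, which is much rarer for $\zeta^r$. The other term comes from the pairs of points sharing a hyperplane. Their correlation is of order at most $1/(n\sin\alpha)$, where $\alpha$ is the angle between the points. This function is square integrable on the sphere for $d\ge4$, and just fails to be so for $d=3$.

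Our second result concerns the convex hull. Let $f_k$ denote the number of $k$-dimensional faces. It is shown in \cite{BBT} that $f_k(\conv\Xi)$ converges in distribution. In the plane this gives $\liminf\EE f_0(\conv\Xi)\ge\pi^2/2$, against the limit $4$ predicted in \cite{DT}. Convergence of all moments is conjectured in \cite[Remark 5.10]{BBT}. We prove this conjecture in the form
\[
\EE f_k^m(\conv\Xi)=\EE f_k^m(\conv\zeta)+O\big(t^{-\frac1{d+1}}\big),\qquad m\in\NN,
\]
and show that $\dTV(\conv\Xi,\conv\zeta)$ has exact order $t^{-1/(d+1)}$, see Theorem \ref{thm:hull} and Corollary \ref{cor:faces}.

The bound \eqref{eq:old} rests on a general theorem of Decreusefond, Schulte and Th\"ale \cite{DST}; see \cite{PT} for a related result. That theorem charges every dependent pair of points, and therefore cannot go beyond $\sqrt n$ points. We use the same interpolation by thinning, which goes back to Barbour \cite{Barbour88}, but expand its derivative to order $d$ over connected families of intersection points. The terms of lower order have densities, and we estimate them by means of the Fock space isometry \cite{LP}. For integer-valued random variables, expansions around the Poisson law are due to Barbour \cite{Barbour87} and Barbour and Jensen \cite{BJ}, $L^2$-estimates of a similar kind appear in \cite{ZH}, and lower bounds based on the second-order term in \cite{BH}. Our telescoping argument is in the spirit of the factorial moment expansion \cite{Bl}. For the convex hull, the main observation is that the limit theorem can be applied inside every flat of the arrangement.

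Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:lemmas} contains the geometric estimates. The expansion is derived in Section \ref{sec:expansion}. The Main Theorem is proved in Section \ref{sec:distance} and the results on the convex hull in Section \ref{sec:hull}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and preliminaries}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{General notation}

Throughout, $n$ is at least a large constant depending on $d$. The constants $c,C>0$ and those implicit in $O(\cdot)$ and $\asymp$ depend only on $d$, and in Section \ref{sec:hull} also on the order $m$ of a moment. We write $\omega_d$ for the surface area of the unit sphere $S^{d-1}$ and $\|\nu\|$ for the total variation norm of a measure $\nu$. The volume of the parallelepiped spanned by $a_1,\dots,a_j$ is $[a_1,\dots,a_j]$. The direction of a point $x_i$ is always denoted by $v_i:=x_i/\|x_i\|$.

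If $u$ is uniform on $S^{d-1}$ and $E$ is a linear subspace of dimension $j\le d-1$, then
\begin{equation}\label{eq:small}
\PP(\dist(u,E)\le\delta)\le C\delta^{d-j},\qquad\delta>0 .
\end{equation}
Let $\sigma=\sigma(a_1,\dots,a_j):=\min\{\|\sum_ib_ia_i\|:b\in S^{j-1}\}$ be the smallest singular value. One of the vectors $a_i$ lies within $\sqrt j\,\sigma$ of the span of the others. If $\sigma>0$, the shortest solution $x$ of the system $\langle a_i,x\rangle=b_i$ has norm at most $\|b\|/\sigma$.

\subsection{The model after a dilation}

All our statements are invariant under dilations, and from now on we dilate space by the factor $1/R=(n/2)^d$. Let $\mu$ be the law of $H(u,p):=\{x:\langle x,u\rangle=p\}$, where $u$ and $p$ are independent and uniform on $S^{d-1}$ and $[-1,1]$. Then $\Xi$ is the intersection process of a Poisson process $\eta$ with intensity measure $n\mu$, and $\zeta$ has density $C_d(n/2)^d\|x\|^{-(d+1)}$. With
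\[
\lambda:=1/r\ge1,\qquad \rho:=(n/2)^d/\lambda,\qquad\beta=\lambda^d/n^{d-1},
\]
the processes $\Xi^r$ and $\zeta^r$ are the restrictions to $\{\|x\|>\rho\}$. The intensity measure $M$ of $\zeta^r$ has mass $C_d\omega_d\lambda$. Under $\bar M:=M/\|M\|$ the direction of a point is uniform. By \cite[Lemma 4.1]{BBT}, on $\{\|x\|\ge1\}$ the intensity of $\Xi$ is that of $\zeta$ times $1+O(\|x\|^{-2})$. Hence
\begin{equation}\label{eq:intensity}
\|\EE\,\Xi^r-M\|\le C\lambda\rho^{-2}\le C\lambda^2/n^2\qquad\text{if }\lambda\le n .
\end{equation}

The symbols $H_i=H(u_i,p_i)$ denote independent hyperplanes with law $\mu$. We shall also write $H_i=\{x:\langle x,\tilde u_i\rangle=\tilde p_i\}$, where $(\tilde u_i,\tilde p_i)$ is $(u_i,p_i)$ multiplied by an independent uniform variable on $[1,2]$. The density of $(\tilde u_i,\tilde p_i)$ in $\RR^{d+1}$ is bounded above and below by positive constants on its support $\{1\le\|\tilde u\|\le2,\ |\tilde p|\le\|\tilde u\|\}$.

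Fix $v_0\in S^{d-2}$, let $Y_2,\dots,Y_d$ be independent and uniform on $S^{d-2}\times[-1,1]$, and put $\Delta(p):=\EE[(v_0,p),Y_2,\dots,Y_d]$. The constant in the Main Theorem is
\begin{equation}\label{eq:ad}
a_2:=\frac{32}{3\pi^2},\qquad a_d:=\frac{b_d^d}{2\,d!}\int_{-1}^1\Delta(p)^d\,\dint p\quad(d\ge3),\qquad b_d:=\frac{\omega_d}{(d-1)!}\Big(\frac{2\omega_{d-1}}{\omega_d}\Big)^d .
\end{equation}

\subsection{Distances and difference operators}

For a function $f$ of finite configurations let $D_xf(\chi):=f(\chi+\delta_x)-f(\chi)$ and $D^k_{x_1,\dots,x_k}:=D_{x_1}\cdots D_{x_k}$. We regard $\EE D^kf(X)$ as a function of $(x_1,\dots,x_k)$. The distance $\dKR(X,X')$ is the infimum of $\EE\max\{|X\setminus X'|,|X'\setminus X|\}$ over all couplings. Kantorovich duality \cite[Section 2.5]{DST} gives
\[
\dKR(X,X')\le\sup_{|Df|\le1}|\EE f(X)-\EE f(X')|\le2\dKR(X,X'),
\]
and the supremum over $|f|\le1$ equals $2\dTV(X,X')$. Both distances between $\Xi^r$ and $\zeta^r$ are non-decreasing in $\lambda$.

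Let $\Pi_a$ be a Poisson process with intensity measure $aM$, independent of everything else. The Fock space isometry \cite[Theorem 18.6]{LP} implies, for bounded $f$,
\begin{equation}\label{eq:fock}
\frac{a^k}{k!}\int\big(\EE D^kf(\Pi_a)\big)^2\,\dint M^k\le\EE f(\Pi_a)^2 .
\end{equation}
For a symmetric $g\in L^1(M^2)$ the double Wiener--It\^o integral is
\[
I(g):=\sum_{x,y\in\zeta^r,\,x\ne y}g(x,y)-2\sum_{x\in\zeta^r}\int g(x,y)\,M(\dint y)+\int g\,\dint M^2 .
\]
The Mecke formula \cite[Theorem 4.4]{LP} yields $\EE|I(g)|\le4\|g\|_{L^1(M^2)}$ and, for bounded $f$,
\begin{equation}\label{eq:duality}
\int\EE D^2f(\zeta^r)\,g\,\dint M^2=\EE\big(f(\zeta^r)I(g)\big).
\end{equation}
If $g$ is bounded, then $\EE I(g)^2=2\|g\|^2_{L^2(M^2)}$. Moreover, $\EE I(g)^4$ is a fixed linear combination of the integrals of $\prod_{\{i,j\}}g(x_i,x_j)$, where the product runs over the edges of a loopless multigraph with four edges and all degrees at least two \cite[Theorem 12.7]{LP}.

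%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preparatory lemmas}\label{sec:lemmas}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Distance of a random flat from the origin}

For a flat $F$ let $x_F$ be its point nearest to the origin, $F_o:=F-x_F$ and $s_F:=\max\{1,\|x_F\|\}$. The following estimates are close to those in \cite[Section 3]{BBT}.

\begin{lemma}\label{lem:tails}
Let $y>0$.
\begin{enumerate}
\item[(i)] If $1\le\ell\le d-1$ and $F=H_1\cap\dots\cap H_\ell$, then $\PP(s_F>y)\le Cy^{-2}$.
\item[(ii)] If $F$ is a fixed flat of dimension $k\in\{1,\dots,d\}$, then $\PP(\|F\cap H_1\cap\dots\cap H_k\|\ge y)\le Cs_F/y$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i) we have $s_F\le C/\sigma(u_1,\dots,u_\ell)$. Any $\ell-1$ of the normals span a space of dimension at most $d-2$, so \eqref{eq:small} gives the claim.

In (ii) let $a_i$ be the projection of $u_i$ to $F_o$. The intersection point is $x_F+w$, where $w\in F_o$ solves $\langle a_i,w\rangle=p_i-\langle u_i,x_F\rangle$. Its norm is thus at most $Cs_F/\sigma(a_1,\dots,a_k)$. The distance from $a_i$ to the span of the other $a_j$ equals the distance from $u_i$ to the sum of this span and $F_o^\perp$. This sum has dimension at most $d-1$, and \eqref{eq:small} applies again.
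\end{proof}

\subsection{Patterns of intersection points}

Until the end of Section \ref{sec:expansion} we assume $1\le\lambda\le n$, and we put
\[
S:=n^2/\lambda,\qquad\varepsilon:=(\lambda/n)^2\ln n .
\]
A remote line carries many far intersection points, so we first remove such lines. An \emph{edge} is a set $e$ of $d$ hyperplanes whose intersection point $x(e)$ has norm larger than $\rho$, and any $d-1$ of which meet in a line $F$ with $s_F\le S$. For $d=2$ the second condition is automatic. Let $\xi=\xi(\eta)\subset\Xi^r$ consist of the points $x(e)$ of all edges $e\subset\eta$, and let $\nu_1$ be its intensity measure. For $F=H_1\cap\dots\cap H_{d-1}$, Lemma \ref{lem:tails} gives $n^d\rho^{-1}\EE(s_F\ind{s_F>S})\le C\lambda/S$. By the Mecke formula and \eqref{eq:intensity}, therefore,
\begin{equation}\label{eq:trunc}
\EE|\Xi^r\setminus\xi|+\|\nu_1-M\|\le C\lambda^2/n^2 .
\end{equation}

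A \emph{pattern} is a sequence $G=(J_1,\dots,J_k)$ of distinct $d$-element sets with union $\{1,\dots,q\}$ such that each $J_i$ with $i\ge2$ meets $J_1\cup\dots\cup J_{i-1}$. We only need $k\le2d$. The pattern is a \emph{tree} if each of these intersections is a singleton. Equivalently, the bipartite incidence graph of sets and elements has no cycle. A \emph{star} is a tree whose sets have a common element. With $e_i:=\{H_l:l\in J_i\}$ we define the measure
\[
\gamma_G:=n^q\,\PP\big(e_1,\dots,e_k\text{ are edges},\ (x(e_1),\dots,x(e_k))\in\cdot\,\big).
\]
By the Mecke formula, up to a combinatorial factor this is the intensity measure of the $k$-tuples of points of $\xi$ whose edges overlap according to $G$. Finally, let
\[
w_G(x_1,\dots,x_k):=\prod_{l=1}^q[\,v_i:l\in J_i\,]^{-1}.
\]

\begin{lemma}\label{lem:density}
Suppose that every element belongs to at most $d-1$ sets of $G$.
\begin{enumerate}
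\item[(i)] If $w_G\in L^1(\bar M^k)$, then $\gamma_G\le Cn^{q-kd}\,w_G\,M^k$.
\item[(ii)] If $G$ is a tree, then $\|w_G\|_{L^{5/3}(\bar M^k)}\le C$ and $\gamma_G\le C\lambda^kn^{1-k}\,w_G\,\bar M^k$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $0<\delta\le1$ let $P_i:=\{x:|\langle x,\tilde u_l\rangle-\tilde p_l|\le\delta\text{ for all }l\in J_i\}$. This parallelepiped has volume $(2\delta)^d/[\tilde u_l:l\in J_i]$ and shrinks to $x(e_i)$ as $\delta\to0$. If $x\in P_i$, then $|\langle x,\tilde u_l\rangle|\le3$ for all $l\in J_i$, and so $[\tilde u_l:l\in J_i]\le C/\|x\|$. For an open set $U\subset\{\|x\|>\rho\}^k$ it follows that
\[
\ind{(x(e_1),\dots,x(e_k))\in U}\le C\liminf_{\delta\to0}\ \delta^{-kd}\int_U\prod_{i=1}^k\frac{\ind{x_i\in P_i}}{\|x_i\|}\,\dint(x_1,\dots,x_k).
\]
We take expectations and use Fatou's lemma. The probability that $x_i\in P_i$ for all $i$ factorises over $l$. As $(\tilde u_l,\tilde p_l)$ has a bounded density with bounded support, an element $l$ lying in $j$ sets contributes at most $C\delta^j/[x_i:l\in J_i]$. The product of these bounds is $C\delta^{kd}w_G\prod_i\|x_i\|^{-d}$. Since $M$ has density of order $n^d\|x\|^{-(d+1)}$, this proves (i) on open sets. It extends to Borel sets by outer regularity.

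For a tree, $q=k(d-1)+1$ and $w_G=\prod_{i\ge2}\dist(v_i,E_i)^{-1}$. Here $E_i$ is spanned by those $v_j$, $j<i$, for which $J_j$ contains the element in which $J_i$ meets the earlier sets. Since $\dim E_i\le d-2$, we can integrate $w_G^{5/3}$ successively over $v_k,\dots,v_2$ by \eqref{eq:small}. This gives (ii).
\end{proof}

\begin{lemma}\label{lem:mass}
Let $G$ be a pattern with $k$ sets and $q$ elements.
\begin{enumerate}
\item[(i)] If $G'$ is obtained by appending a set to $G$, the marginal of $\gamma_{G'}$ on the first $k$ coordinates is at most $C\gamma_G$. It is at most $C(\lambda/n)\gamma_G$ if the new set contains only one old element.
\item[(ii)] If $G$ is a tree, then $\|\gamma_G\|\le C\lambda^k/n^{k-1}$. If $d=2$, then $\|\gamma_G\|\le C\lambda^{q-1}/n^{q-2}$ for every $G$.
\item[(iii)] If $d\ge3$ and $G$ is not a tree, then $\|\gamma_G\|\le C\varepsilon$.
\end{enumerate}
\end{lemma}
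\begin{proof}
(i) Let the new set contain $\ell$ old elements. The case $\ell=d$ is trivial. Otherwise condition on the old hyperplanes, and let $F$ be the intersection of the $\ell$ hyperplanes in question. By Lemma \ref{lem:tails}(ii) the new set contributes a factor of at most $Cn^{d-\ell}s_F/\rho\le C\lambda s_Fn^{-\ell}$. If $\ell=1$, then $s_F=1$. If $\ell\ge2$, the new set can be an edge only if $s_F\le S$, and $\lambda Sn^{-2}=1$.

(ii) A single set has mass at most $C\lambda$, and the first claim follows from (i). For $d=2$, start with a spanning tree of the graph $G$ and append the other sets.

(iii) By (i) and reordering, it suffices to treat the sets on a shortest cycle of the incidence graph. Suppose first that these are two sets, with $\ell\in\{2,\dots,d-1\}$ common elements. With $F=H_1\cap\dots\cap H_\ell$, Lemma \ref{lem:tails} bounds the mass by
\[
Cn^{2d-\ell}\rho^{-2}\,\EE\big(s_F^2\ind{s_F\le S}\big)\le C\lambda^2n^{-\ell}\ln n\le C\varepsilon .
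\]
Otherwise the cycle has $j\ge3$ sets. By minimality, consecutive sets share exactly one element and all other pairs are disjoint. So there are $j(d-1)$ elements, and the function in Lemma \ref{lem:density} is $\prod_{i=1}^jz_i$ with $z_i=[v_i,v_{i+1}]^{-1}$ and $v_{j+1}=v_1$. Bounding the smallest factor by the geometric mean of the others, we get
\[
\prod_{i}z_i\le\sum_{i}\prod_{i'\ne i}z_{i'}^{j/(j-1)} .
\]
Under $\bar M^j$ any $j-1$ of the $z_i$ are independent, and $z_i^{3/2}$ is integrable by \eqref{eq:small}. Lemma \ref{lem:density}(i) now bounds the mass by $C(\lambda/n)^j\le C\varepsilon$.
\end{proof}

\subsection{Counting stars}

Let $Z$ be the number of sets of $d$ edges of $\eta$ that form a star. For $d=2$ let $T$ be the number of \emph{triangles}, that is, triples of lines of $\eta$ all of whose pairs are edges. For $d\ge3$ put $T:=0$.

\begin{lemma}\label{lem:stars}
We have $\EE Z\asymp\beta$. The expected number of ordered pairs of edges of $\eta$ with exactly one common hyperplane is of order $\lambda^2/n$. If $\beta$ is fixed and $n\to\infty$, then $\EE Z-2\EE T\to a_d\beta$.
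\end{lemma}
\begin{proof}
Put $\deg(H):=\frac{n^{d-1}}{(d-1)!}\PP(\{H,H_2,\dots,H_d\}\text{ is an edge})$. By the Mecke formula, $\EE Z=\frac n{d!}\int\deg^d\dint\mu$, and the expected number of pairs is $n\int\deg^2\dint\mu$. We have $\deg\le C\lambda/n$ by Lemma \ref{lem:tails}(ii), and $n\int\deg\dint\mu=d\|\nu_1\|\ge c\lambda$ by \eqref{eq:trunc}. Jensen's inequality gives the first two claims.

Let $d\ge3$ and fix $H=H(u,p)$. Changing variables from $(p_2,\dots,p_d)$ to $x=H\cap H_2\cap\dots\cap H_d$ shows that $x$ has on $H$ the density
\[
2^{-(d-1)}\,\EE\Big([u,u_2,\dots,u_d]\prod_{i=2}^d\ind{|\langle u_i,x\rangle|\le1}\Big).
\]
As $\|x\|\to\infty$, each of the events has probability asymptotic to $2\omega_{d-1}/(\omega_d\|x\|)$. Given this event, the pair formed by the projection of $u_i$ to $x^\perp$ and by $\langle u_i,x\rangle$ becomes uniform on $S^{d-2}\times[-1,1]$. Since $\langle u,x\rangle=p$, the density is asymptotic to $(\omega_{d-1}/\omega_d)^{d-1}\Delta(p)\|x\|^{-d}$. The integral of $\|x\|^{-d}$ over $\{x\in H:\|x\|>\rho\}$ is asymptotic to $\omega_{d-1}/\rho$. Thus $(n/\lambda)\deg(H)\to b_d\Delta(p)$ if the condition $s_F\le S$ is dropped from the definition of an edge. By \eqref{eq:trunc}, that condition changes $(n/\lambda)\deg$ by $o(1)$ in $L^1(\mu)$. Bounded convergence gives $\EE Z\to a_d\beta$.

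Let $d=2$. Then $Z-2T$ counts the triples of lines containing at least two edges. Orient the normals so that their angles $\vartheta_i/\rho$ with $u_1$ are uniform on $(-\pi/2,\pi/2)$ for $i=2,3$, and put $\vartheta_1=0$. Two edges force $|\vartheta_2|,|\vartheta_3|\le C$. As $\rho\to\infty$, the condition for $\{H_i,H_j\}$ to be an edge becomes $|\vartheta_i-\vartheta_j|<|p_i-p_j|$. Let $A$ and $B$ be the gaps between the ordered numbers $p_1,p_2,p_3$. The three pairs of conditions define regions of areas $4AB$, $4A(A+B)$ and $4B(A+B)$ in the $(\vartheta_2,\vartheta_3)$-plane. All three conditions hold together exactly on the first region. So at least two hold on a set of area $4(A^2+AB+B^2)$. This has mean $4$, because $\EE A^2=\EE B^2=2/5$ and $\EE AB=1/5$. Hence $\EE Z-2\EE T\sim\frac{n^3}{6}\cdot\frac4{\pi^2\rho^2}=a_2\beta$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Expansion around the limit process}\label{sec:expansion}
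%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The derivative of the interpolation}

Let $s\circ\chi$ denote the independent thinning of $\chi$ with retention probability $s\in[0,1]$. For a function $f$ with bounded $Df$ put
\[
\chi_s:=s\circ\xi+\Pi_{1-s},\qquad\phi(s):=\EE f(\chi_s),
\]
so that $\phi(0)=\EE f(\zeta^r)$ and $\phi(1)=\EE f(\xi)$.

Fix a measurable total order $\prec$ on the set of all edges. For a sequence $\be=(e_1,\dots,e_k)$ of edges write $V(\be):=e_1\cup\dots\cup e_k$. Define sets of edges recursively by
\begin{align*}
A(e_1)&:=\{e\ne e_1:e\cap e_1\ne\emptyset\},\\
A(\be,e')&:=\{e\in A(\be):e\prec e'\}\cup\{e:e\cap V(\be)=\emptyset,\ e\cap e'\ne\emptyset\}.
\end{align*}
We call $\be$ \emph{admissible} if $e_{i+1}\in A(e_1,\dots,e_i)$ for all $i<k$. This property depends on $\be$ only, and not on $\eta$. By induction, for admissible $\be$ every member of $A(\be)$ meets $V(\be)$ and differs from $e_1,\dots,e_k$. So admissible sequences overlap according to a pattern.

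Let $\nu_k$ be the intensity measure of the tuples $(x(e_1),\dots,x(e_k))$, where $\be$ runs through the admissible sequences of $k$ edges of $\eta$. Sorting by patterns, we write $\nu_k$ as a sum of boundedly many parts, each of which is at most $C\gamma_G$ for its pattern $G$. If $e_2,\dots,e_k$ differ from $e_1$ and all meet $e_1$, then $\be$ is admissible exactly when $e_2\succ\dots\succ e_k$. Therefore $\nu_2$ counts all ordered pairs of distinct intersecting edges. Likewise, the star part of $\nu_d$ has mass $d\,\EE Z$, and for $d=2$ the triangle part of $\nu_3$ has mass $3\,\EE T$.

\begin{lemma}\label{lem:expansion}
For $2\le K\le2d$ and $0<s<1$,
\[
\phi'(s)=\sum_{k=2}^{K-1}s^{k-1}\int\EE D^kf(\chi_s)\,\dint\nu_k+O\Big(\|D^Kf\|_\infty\|\nu_K\|+\|Df\|_\infty\frac{\lambda^2}{n^2}\Big).
\]
\end{lemma}
\begin{proof}
Put $h(x,\chi):=\EE D_xf(s\circ\chi+\Pi_{1-s})$. Differentiating with respect to the retention probability and to the Poisson parameter (for the latter see \cite[Chapter 19]{LP}), we get
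\begin{equation}\label{eq:derivative}
\phi'(s)=\EE\sum_{x\in\xi}h(x,\xi-\delta_x)-\int\EE h(x,\xi)\,M(\dint x).
\end{equation}
For an admissible sequence $\be$ in $\eta$ let
\[
\xi_\be:=\xi(\eta\setminus V(\be))+\sum_{e\in A(\be),\,e\subset\eta}\delta_{x(e)} .
\]
Then $\xi_{(e_1)}=\xi-\delta_{x(e_1)}$. An edge disjoint from $V(\be)$ either meets $e'$ or is disjoint from $V(\be,e')$. For $e'\in A(\be)$ with $e'\subset\eta$ this gives
\[
\xi_{(\be,e')}=\xi(\eta\setminus V(\be))+\sum_{e\in A(\be),\,e\subset\eta,\,e\prec e'}\delta_{x(e)} .
\]
Adding the points one at a time in the order $\prec$, we obtain for every function $\Phi$
\[
\Phi(\xi_\be)=\Phi\big(\xi(\eta\setminus V(\be))\big)+\sum_{e'\in A(\be),\,e'\subset\eta}D_{x(e')}\Phi(\xi_{(\be,e')}).
\]
We apply this identity $K-1$ times. With $x_i=x(e_i)$, and with sums over admissible sequences in $\eta$,
\begin{align*}
\sum_{x\in\xi}h(x,\xi-\delta_x)&=\sum_{k=1}^{K-1}\ \sum_{\be=(e_1,\dots,e_k)}D^{k-1}_{x_2,\dots,x_k}h\big(x_1,\xi(\eta\setminus V(\be))\big)\\
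&\qquad+\sum_{\be=(e_1,\dots,e_K)}D^{K-1}_{x_2,\dots,x_K}h(x_1,\xi_\be).
\end{align*}
Here $D^{k-1}_{x_2,\dots,x_k}h(x_1,\chi)=s^{k-1}\EE D^k_{x_1,\dots,x_k}f(s\circ\chi+\Pi_{1-s})$. The expectation of the last sum is thus at most $\|D^Kf\|_\infty\|\nu_K\|$ in absolute value. In the other sums we apply the Mecke formula to the hyperplanes in $V(\be)$, for each pattern separately. It replaces $\eta\setminus V(\be)$ by a copy of $\eta$ independent of $\be$, so the $k$-th sum has expectation $s^{k-1}\int\EE D^kf(\chi_s)\,\dint\nu_k$. By \eqref{eq:trunc}, the term $k=1$ cancels the integral in \eqref{eq:derivative} up to $O(\|Df\|_\infty\lambda^2/n^2)$.
\end{proof}

\subsection{Smoothing by the Poisson part}

For $d\ge3$, Lemma \ref{lem:density} shows that the tree part of $\nu_2$ has a symmetric density $g$ with respect to $M^2$, with
\begin{equation}\label{eq:g}
0\le g(x_1,x_2)\le\frac{C}{n\,[v_1,v_2]} .
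\end{equation}
Put $g_1:=g\,\ind{[v_1,v_2]>1/\lambda}$ and $g_2:=g-g_1$. Since $\bar M^2([v_1,v_2]\le\delta)\le C\delta^{d-1}$,
\begin{equation}\label{eq:gnorms}
\|g_1\|_{L^2(M^2)}\le C\lambda L/n,\qquad\|g_2\|_{L^1(M^2)}\le C\lambda/n .
\end{equation}

\begin{lemma}\label{lem:smooth}
Let $X$ be a finite point process, possibly depending on $s$, and let $\psi_{k,s}:=\EE D^kf(X+\Pi_{1-s})$ for $1\le k\le2d$. Assume either that $|f|\le1$ and put $j:=k$, or that $|Df|\le1$ and put $j:=k-1$.
\begin{enumerate}
\item[(i)] For $\alpha\ge2$ we have $\|\psi_{k,s}\|_{L^\alpha(\bar M^k)}\le C\min\{1,(\lambda(1-s))^{-j/\alpha}\}$.
\item[(ii)] If $d\ge3$ and $k=2$, then $\int|\psi_{2,s}|\,g\,\dint M^2\le C\lambda^2Ln^{-1}\min\{1,(\lambda(1-s))^{-j/2}\}$.
\item[(iii)] Let $G$ be a tree with $k\ge3$ sets in which every element belongs to at most $d-1$ sets. Then $\int_0^1\int|\psi_{k,s}|\,\dint\gamma_G\,\dint s$ is at most $C(\lambda/n)^2$ if $|f|\le1$, and at most $C\lambda^{3/2}/n$ if $|Df|\le1$.
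\end{enumerate}
\end{lemma}
\begin{proof}
Condition on $X$ and apply \eqref{eq:fock} with $a=1-s$. In the first case apply it to $f(X+\cdot)$. In the second case apply it to $D_{x_1}f(X+\cdot)$ and integrate over $x_1$. As $\|M\|\asymp\lambda$, we obtain $\int\psi_{k,s}^2\,\dint\bar M^k\le C(\lambda(1-s))^{-j}$. Together with $|\psi_{k,s}|\le2^k$ this gives (i).

For (ii), use the Cauchy--Schwarz inequality for $g_1$ and the bound $|\psi_{2,s}|\le4$ for $g_2$. The contribution $C\lambda/n$ of $g_2$ is absorbed, because the minimum is at least $1/\lambda$.

For (iii), Lemma \ref{lem:density}(ii) and H\"older's inequality with exponents $5/3$ and $5/2$ give the bound
\[
C\lambda^kn^{1-k}\int_0^1\min\{1,(\lambda a)^{-2j/5}\}\,\dint a .
\]
If $j\ge3$ the integral is at most $C/\lambda$, and $(\lambda/n)^{k-1}\le(\lambda/n)^2$. If $j\ge2$ it is at most $C\lambda^{-4/5}$, and $\lambda^{k-4/5}n^{1-k}\le\lambda^{11/5}n^{-2}\le\lambda^{3/2}/n$.
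\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Distance between the intersection process and its limit}\label{sec:distance}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Upper bounds}

\begin{theorem}\label{thm:upper}
For all $\lambda\ge1$,
\[
\dTV(\Xi^r,\zeta^r)\le C\min\Big\{1,\frac{\lambda L}n+\beta\Big\},\qquad
\dKR(\Xi^r,\zeta^r)\le C\min\Big\{\lambda,\frac{\lambda^{3/2}L}n+\beta\Big\}.
\]
If $d\ge3$ and $\beta\le1$, then more precisely
\begin{equation}\label{eq:firstorder}
\dTV(\Xi^r,\zeta^r)=\tfrac14\,\EE|I(g)|+O\big((\lambda/n)^2\ln^3n+\beta\big).
\end{equation}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:tails}(ii), $\dKR\le\EE|\Xi^r|+\EE|\zeta^r|\le C\lambda$. As $\beta\ge\lambda$ for $\lambda\ge n$, we may assume $\lambda\le n$. By \eqref{eq:trunc} we may replace $\Xi^r$ by $\xi$. Lemma \ref{lem:expansion} with $K=2$ and Lemma \ref{lem:mass} give, in every dimension,
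\begin{equation}\label{eq:crude}
\dTV(\xi,\zeta^r)\le\dKR(\xi,\zeta^r)\le C\lambda^2/n .
\end{equation}
This settles the case $d=2$.

Let $d\ge3$ and take $K=d$ in Lemma \ref{lem:expansion}. By Lemma \ref{lem:mass}, the remainder and all patterns that are not trees contribute $O(\beta+\varepsilon)$. The trees with $3\le k\le d-1$ sets are covered by Lemma \ref{lem:smooth}(iii). The trees with two sets contribute $s\,\EE Q_s(\xi)$ to $\phi'(s)$, where
\[
Q_s(\chi):=\int\EE D^2f(s\circ\chi+\Pi_{1-s})\,g\,\dint M^2 .
\]
If $|Df|\le1$, then $\int_0^1\|Q_s\|_\infty\,\dint s\le C\lambda^{3/2}L/n$ by Lemma \ref{lem:smooth}(ii). Since $\varepsilon\le\lambda^{3/2}/n$, the bound on $\dKR$ follows.

Now let $|f|\le1$ and $\beta\le1$, so that $\lambda/n\le n^{-1/d}$. We have shown that
\begin{equation}\label{eq:Q}
\EE f(\xi)-\EE f(\zeta^r)=\int_0^1s\,\EE Q_s(\xi)\,\dint s+O(\beta+\varepsilon),
\end{equation}
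and Lemma \ref{lem:smooth}(ii) gives
\begin{equation}\label{eq:Qbound}
\int_0^1\|Q_s\|_\infty\,\dint s\le C\frac{\lambda L\ln(\ee\lambda)}n\le C\frac{\lambda\ln^{3/2}n}n .
\end{equation}
Hence $\dTV(\xi,\zeta^r)\le C(\lambda n^{-1}\ln^{3/2}n+\beta)$. We use this preliminary bound to replace $\xi$ by $\zeta^r$ in the integral in \eqref{eq:Q}. The error is at most
\[
2\,\dTV(\xi,\zeta^r)\int_0^1\|Q_s\|_\infty\,\dint s\le C\big((\lambda/n)^2\ln^3n+\beta\big).
\]
The process $s\circ\zeta^r+\Pi_{1-s}$ has the law of $\zeta^r$. By \eqref{eq:duality}, $\EE Q_s(\zeta^r)=\EE(f(\zeta^r)I(g))$ for every $s$. Taking the supremum over $f$ proves \eqref{eq:firstorder}. Finally, $\EE|I(g)|\le C\lambda L/n$ by \eqref{eq:gnorms}, and $(\lambda/n)^2\ln^3n\le C\lambda/n$.
\end{proof}

\subsection{Lower bounds}

Call a set of $d$ points \emph{aligned} if it lies in a hyperplane that meets the unit ball. The points of a star with $d$ edges are aligned. If points $x_1,\dots,x_d$ of norm larger than $\rho$ lie in $H(u,p)$ with $|p|\le1$, then $|\langle u,v_i\rangle|\le1/\rho$ for all $i$, and so $\sigma(v_1,\dots,v_d)\le C/\rho$. By \eqref{eq:small} and the Mecke formula,
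\begin{equation}\label{eq:aligned}
\EE\,\#\{\text{aligned subsets of }\zeta^r\}\le C\lambda^d/\rho\le C\beta\lambda/n .
\end{equation}

\begin{theorem}\label{thm:lower}
For all $\lambda\ge1$,
\[
\dTV(\Xi^r,\zeta^r)\ge c\min\Big\{1,\frac{\lambda L}n+\beta\Big\},\qquad
\dKR(\Xi^r,\zeta^r)\ge c\min\Big\{\lambda,\frac{\lambda^{3/2}}n+\beta\Big\}.
\]
\end{theorem}
\begin{proof}
\textbf{First part: the term $\beta$.} Let $\lambda\le n$. Let $Z'$ count the ordered pairs of stars with $d$ edges in $\eta$ that have a hyperplane in common, equal stars included. The edges of such a pair form a pattern that begins with a star. So $\EE Z'\le C\beta$ by Lemma \ref{lem:mass}(i) and (ii). The Mecke formula gives $\EE Z^2=(\EE Z)^2+\EE Z'$. For $\beta\le1$ it follows from Lemma \ref{lem:stars} that $\PP(Z\ge1)\ge(\EE Z)^2/\EE Z^2\ge c\beta$. Comparing with \eqref{eq:aligned}, and using monotonicity in $\lambda$ for $\beta>1$, we obtain
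\begin{equation}\label{eq:lbbeta}
\dTV(\Xi^r,\zeta^r)\ge c\min\{1,\beta\}.
\end{equation}

Let $\pack(\chi)$ be the largest number of disjoint aligned subsets of $\chi$, so that $|D\pack|\le1$. By Tur\'an's theorem there are at least $Z^2/Z'$ stars no two of which share a hyperplane. By the Cauchy--Schwarz inequality, $\EE\pack(\Xi^r)\ge(\EE Z)^2/\EE Z'\ge c\beta$. In view of \eqref{eq:aligned}, $\dKR\ge c\beta$ for $\lambda\le c_0n$ with a small constant $c_0$.

Next consider the smallest number of hyperplanes needed to cover $\chi$. It also changes by at most one when a point is added. It is at most $|\eta|$ for $\Xi^r$, and almost surely at least $|\zeta^r|/d$ for $\zeta^r$. Thus $2\dKR\ge\|M\|/d-n\ge c\lambda$ for $\lambda\ge C_0n$ with a large constant $C_0$. Monotonicity covers the range in between, so $\dKR\ge c\min\{\lambda,\beta\}$ for all $\lambda\ge1$. This completes the case $d=2$.

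\medskip\noindent\textbf{Second part: the number of points.} Let $d\ge3$. If $\lambda>n/\ln^2n$, then $\beta\ge\max\{1,\lambda^{3/2}/n\}$ and the first part suffices. Let $\lambda\le n/\ln^2n$, and take $f(\chi)=z^{|\chi|}$ with $z=\exp(\mathrm i\lambda^{-1/2})$. Then $D^kf=(z-1)^kf$ and $|z-1|\asymp\lambda^{-1/2}$. As $\|\nu_3\|\le C(\lambda^3/n^2+\varepsilon)$, Lemma \ref{lem:expansion} with $K=3$ gives
\[
\phi'(s)=sB\phi(s)+O(\varepsilon),\qquad B:=(z-1)^2\|\nu_2\| .
\]
By Lemmas \ref{lem:mass} and \ref{lem:stars}, $|B|\asymp\lambda/n$. Also $|\phi(0)|=\exp(-\|M\|(1-\cos\lambda^{-1/2}))\ge c$ and $\varepsilon\le\lambda/(n\ln n)$. Since $\phi(1)=\ee^{B/2}\phi(0)+O(\varepsilon)$, we conclude with \eqref{eq:trunc} that $|\EE f(\Xi^r)-\EE f(\zeta^r)|\ge c\lambda/n$. As $|f|\le1$ and $|Df|\le\lambda^{-1/2}$, this shows that $\dTV\ge c\lambda/n$ and $\dKR\ge c\lambda^{3/2}/n$.

\medskip\noindent\textbf{Third part: the logarithm.} It remains to treat $\dTV$ for $d=3$, $\beta\le1$ and $\lambda$ above a large constant. By \eqref{eq:firstorder}, \eqref{eq:gnorms} and \eqref{eq:lbbeta}, it is enough to show that $\EE|I(g_1)|\ge c\lambda L/n$.

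Let $1/\lambda\le\delta\le1$. The directions of the points of $H(u,p)$ of norm larger than $\rho$ lie within $C/\rho\le\delta$ of a great circle. They can therefore be split into at most $C/\delta$ classes of diameter at most $\delta$. Given the common hyperplane $H$, two edges with no other common hyperplane are independent and identically distributed. The Cauchy--Schwarz inequality over the classes, together with \eqref{eq:g} for the upper bound, gives
\[
c\,\delta\frac{\lambda^2}n\le c'\delta\,n\int\deg^2\dint\mu\le\int_{\{[v_1,v_2]\le\delta\}}g\,\dint M^2\le C\delta\frac{\lambda^2}n .
\]
For a large constant $\kappa$ and $\delta\ge\kappa/\lambda$, the integral of $g$ over $\{\delta/\kappa<[v_1,v_2]\le\delta\}$ is thus at least $c\delta\lambda^2/n$. This set has $M^2$-measure at most $C\delta^2\lambda^2$, so the integral of $g^2$ over it is at least $c\lambda^2/n^2$. Summing over $\delta=1,\kappa^{-1},\kappa^{-2},\dots$ we obtain $\tau:=\|g_1\|_{L^2(M^2)}\ge c\lambda L/n$.

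By \eqref{eq:g}, both $\sup g_1$ and $\sup_x\int g_1(x,y)M(\dint y)$ are at most $C\lambda/n\le C\tau$. We go through the multigraphs in the formula for $\EE I(g_1)^4$. The $4$-cycle and the pair of disjoint double edges give at most $\tau^4$. The triangle with one double edge gives at most $\tau^3\sup g_1$. The path of two double edges gives at most $\tau^2\sup g_1\cdot\sup_x\int g_1(x,y)M(\dint y)$. The quadruple edge gives at most $\tau^2\sup g_1^2$. Hence $\EE I(g_1)^4\le C\tau^4$, and H\"older's inequality yields
\[
\EE|I(g_1)|\ge\big(\EE I(g_1)^2\big)^{3/2}\big(\EE I(g_1)^4\big)^{-1/2}\ge c\tau .\qedhere
\]
\end{proof}

\subsection{The critical scale}

\begin{theorem}\label{thm:window}
As $n\to\infty$, we have $\dTV(\Xi^r,\zeta^r)-(1-\ee^{-a_d\beta})\to0$ uniformly in $\lambda\ge1$.
\end{theorem}
\begin{proof}
The distance is monotone in $\beta$, and $1-\ee^{-a_d\beta}$ increases continuously from $0$ to $1$. So it suffices to treat a fixed $\beta\in(0,\infty)$. Then $\lambda\to\infty$ and $\lambda/n=O(n^{-1/d})$, where constants may now depend on $\beta$. Let $\mathcal N$ be the set of configurations without an aligned subset. By \eqref{eq:aligned}, $\PP(\zeta^r\in\mathcal N)\to1$. We claim that
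\begin{equation}\label{eq:kill}
\EE f(\Xi^r)=\ee^{-a_d\beta}\,\EE f(\zeta^r)+o(1),
\end{equation}
uniformly over all $f$ with $|f|\le1$ that vanish outside $\mathcal N$. This implies the theorem. Indeed, $f=\mathbf 1_{\mathcal N}$ gives the lower bound. For any event $\mathcal A$, the choice $f=\mathbf 1_{\mathcal A\cap\mathcal N}$ gives $\PP(\zeta^r\in\mathcal A)-\PP(\Xi^r\in\mathcal A)\le1-\ee^{-a_d\beta}+o(1)$.

Call a term \emph{negligible} if the integral of its absolute value over $s\in[0,1]$ tends to zero uniformly in $f$. Apply Lemma \ref{lem:expansion} with $K=\max\{d+1,4\}$. By Lemma \ref{lem:mass} the remainder is negligible. For $d\ge3$ all patterns other than the star with $d$ sets are negligible, by Lemma \ref{lem:mass}(iii), Lemma \ref{lem:smooth}(iii) and \eqref{eq:Qbound}. For $d=2$ the trees with three sets are negligible by Lemma \ref{lem:mass}(ii). Only the stars with $d$ sets and, for $d=2$, the triangles remain.

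If $x_1,\dots,x_d$ come from a star, then $f(\chi+\delta_{x_1}+\dots+\delta_{x_d})=0$ for every $\chi$. Expanding the left-hand side in differences gives
\[
D^d_{x_1,\dots,x_d}f=-f-\sum_{\emptyset\ne J\subsetneq\{1,\dots,d\}}D^{|J|}_{(x_i)_{i\in J}}f .
\]
If $d=2$ and $x_1,x_2,x_3$ come from a triangle, any two of these points are aligned. Then
\[
D^3_{x_1,x_2,x_3}f=2f+D_{x_1}f+D_{x_2}f+D_{x_3}f .
\]
Let $G$ be one of these patterns. By Lemmas \ref{lem:mass}(i) and \ref{lem:density}(ii), any marginal of $\gamma_G$ on $j\le d-1$ coordinates is at most $C\beta w_{G'}\bar M^j$, where $G'$ is the star with $j$ sets. By H\"older's inequality and Lemma \ref{lem:smooth}(i), each difference on the right-hand sides therefore contributes $O((\lambda(1-s))^{-2/5})$, which is negligible. Recalling the masses of the star and triangle parts, we see that up to negligible terms
\[
\phi'(s)=\big(-d\,s^{d-1}\EE Z+6s^2\,\EE T\big)\phi(s).
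\]
The coefficient is bounded, so $\phi(1)=\ee^{-\EE Z+2\EE T}\phi(0)+o(1)$. Lemma \ref{lem:stars} and \eqref{eq:trunc} give \eqref{eq:kill}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Convergence of the convex hull and of its face numbers}\label{sec:hull}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Large balls inside the convex hull}

Let $\theta(\chi)$ be the radius of the largest centred ball in $\conv\chi$, or zero if there is none. Cover $S^{d-1}$ by finitely many caps of angular radius $\pi/6$. If each cap contains the direction of a point of $\chi$ of norm at least $2b$, then $\theta(\chi)\ge b$. Hence
\begin{equation}\label{eq:thetazeta}
\PP(\theta(\zeta)\le n^d/y)\le C\ee^{-cy},\qquad y>0 .
\end{equation}
If $\theta(\chi)>\rho$, then $\chi$ and its restriction to $\{\|x\|>\rho\}$ have the same convex hull. It follows that $\conv\zeta$ and $\conv\zeta^r$ have at most $N:=\zeta(\{\|x\|\ge\theta(\zeta)\})$ vertices. The law of $N$ does not depend on $n$. By \eqref{eq:thetazeta} and the Cauchy--Schwarz inequality, applied to the events $\{2^{-j-1}n^d<\theta(\zeta)\le2^{-j}n^d\}$, all its moments are finite.

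We need a version of \eqref{eq:thetazeta} for the traces of $\eta$. Let $F$ be a flat of dimension $k\in\{1,\dots,d\}$, and consider the convex hull of the points in which $F$ meets $k$ hyperplanes of $\eta$. Let $\theta_F$ be the radius of the largest ball in $F$ with centre $x_F$ inside this hull, or zero if there is none. Put
\[
Y_F:=\frac{s_F\,n^k}{\max\{s_F,\theta_F\}}\le n^k .
\]

\begin{lemma}\label{lem:cover}
For every such flat $F$ and all $y>0$, we have $\PP(Y_F>y)\le C\exp(-cy^{1/d})$.
\end{lemma}
\begin{proof}
We first find $c_1,n_1>0$, independent of $F$, such that
\begin{equation}\label{eq:half}
\PP(\theta_F\ge c_1s_Fn^k)\ge1/2\qquad\text{for }n\ge n_1 .
\end{equation}
Write the points of $F$ as $x_F+s_Fw$ with $w\in F_o$. If $k<d$, choose a unit vector $v\in F_o^\perp$ with $x_F=\|x_F\|v$.

Let $k=1$, and let $v'$ be a unit vector spanning $F_o$. For $\delta\le1/2$ and either sign, the event
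\[
p\ge1/2,\qquad\langle u,v\rangle\le-1/2,\qquad0<\pm\langle u,v'\rangle\le\delta
\]
has probability at least $c\delta$. On this event $p-\langle u,x_F\rangle\ge s_F/2$, so $H(u,p)$ meets $F$ at a point with $\pm\langle w,v'\rangle\ge1/(2\delta)$. Taking $\delta$ to be a large multiple of $1/n$ gives \eqref{eq:half}.

Let $k\ge2$. The trace of $\{\langle x,\tilde u\rangle=\tilde p\}$ is $\{w:\langle w,a\rangle=b\}$, where $a$ is the projection of $\tilde u$ to $F_o$ and $b=(\tilde p-\langle\tilde u,x_F\rangle)/s_F$. We claim that the density of $(a,b)$ is at least $c$ on $\{1\le\|a\|\le3/2,\ |b|\le1/4\}$. This is clear for $k=d$. For $k<d$, the density of $(\tilde u,\tilde p)$ is at least $c$ on the product set on which $1\le\|a\|\le3/2$ and on which $|\tilde p|$, $|\langle\tilde u,v\rangle|$ and the norm of the remaining component of $\tilde u$ are at most $1/2$. Now
\[
b=\frac1{s_F}\,\tilde p-\frac{\|x_F\|}{s_F}\,\langle\tilde u,v\rangle ,
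\]
where one of the two coefficients equals $1$ and the other lies in $[0,1]$. If $\tilde p$ and $\langle\tilde u,v\rangle$ are independent and uniform on $[-1/2,1/2]$, such a combination has density at least $1/2$ on $[-1/4,1/4]$. This proves the claim.

Consequently $(a,b)/\|a\|$ has density at least $c$ on $S^{k-1}\times[-1/6,1/6]$. After thinning, the traces form a copy of our model in dimension $k$, with $cn$ in place of $n$ and shrunk by the factor $6$. Apply Theorem \ref{thm:upper} and \eqref{eq:thetazeta} in dimension $k$, with a small fixed $r$. For large $n$, the convex hull of this copy contains a centred ball of radius $c_1n^k$ with probability at least $1/2$. This proves \eqref{eq:half}.

Finally, $\eta$ is the superposition of $j$ independent Poisson processes with intensity measure $(n/j)\mu$, and $\theta_F$ is increasing in $\eta$. Hence $\PP(\theta_F<c_1s_F(n/j)^k)\le2^{-j}$ whenever $n/j\ge n_1$. For $1\le y\le n^k$ we take $j=\lfloor c_2y^{1/k}\rfloor$ with $c_2=\min\{1/n_1,c_1^{1/k}\}$, and obtain $\PP(Y_F>y)\le2^{-j}$. The other values of $y$ are trivial.
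\end{proof}

\subsection{Boundedness of the moments}

\begin{theorem}\label{thm:moments}
For every $m\in\NN$ we have $\EE f_0^m(\conv\Xi)\le C$.
\end{theorem}
\begin{proof}
The power $f_0^m$ counts $m$-tuples of vertices. Sort these tuples according to how their defining hyperplanes overlap. An overlap type is a sequence $J_1,\dots,J_m$ of $d$-element sets, now not necessarily distinct or connected, with union $\{1,\dots,q\}$. Let $H_1,\dots,H_q$ be independent of $\eta$ and put $x_i:=\bigcap_{l\in J_i}H_l$. Let $\mathcal V$ be the event that all $x_i$ are vertices of the convex hull of the intersection points of $\eta\cup\{H_1,\dots,H_q\}$. By the Mecke formula it suffices to show that $\PP(\mathcal V)\le Cn^{-q}$.

Let $k_i$ be the number of elements of $J_i$ that lie in no earlier set, so that $\sum_ik_i=q$. Below we only use indices with $k_i\ge1$. Let $F_i$ be the intersection of the other $d-k_i$ hyperplanes of $J_i$, with $F_i=\RR^d$ if there are none. It is a flat of dimension $k_i$ containing $x_i$.

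The ball in $F_i$ with centre $x_{F_i}$ and radius $\theta_{F_i}$ lies in the convex hull. So on $\mathcal V$ we have $\|x_i\|\ge\|x_i-x_{F_i}\|\ge\theta_{F_i}$. Since also $\max\{1,\|x_i\|\}\ge s_{F_i}$, the event $\mathcal V$ implies
\[
X:=\max_i\frac{s_{F_i}n^{k_i}}{\max\{1,\|x_i\|\}}\le\max_iY_{F_i}=:Y .
\]
The variable $X$ depends only on $H_1,\dots,H_q$. Given the hyperplanes of the earlier sets, Lemma \ref{lem:tails}(ii) shows that the $i$-th term of $X$ is at most $y$ with probability at most $Cyn^{-k_i}$. (For $y\ge n^{k_i}$ this is trivial.) Thus $\PP(X\le y)\le Cy^mn^{-q}$ for $y\ge1$. Given $H_1,\dots,H_q$, Lemma \ref{lem:cover} bounds the tail of $Y$. Therefore
\[
\PP(\mathcal V)\le\PP(X\le1)+\sum_{j\ge0}\PP(X\le2^{j+1},\,Y>2^j)\le Cn^{-q}\sum_{j\ge0}2^{jm}\exp(-c2^{j/d})\le Cn^{-q}.\qedhere
\]
\end{proof}

\subsection{The rate of convergence}

\begin{theorem}\label{thm:hull}
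Let $m\in\NN$, and let $h$ be a measurable function of polytopes (the empty set included) with $|h|\le(1+f_0)^m$. Then
\[
|\EE h(\conv\Xi)-\EE h(\conv\zeta)|\le C/n .
\]
Moreover, $\dTV(\conv\Xi,\conv\zeta)\asymp1/n$.
\end{theorem}
\begin{proof}
Let $\lambda\le n$ and let $f$ be bounded. Lemma \ref{lem:mass} gives $\|\nu_2\|+\|\nu_3\|\le C\lambda^2/n$ and $\|\nu_4\|\le C\lambda^4n^{-2}\ln n$. By \eqref{eq:crude}, $\dTV(\chi_s,\zeta^r)\le\dTV(\xi,\zeta^r)\le C\lambda^2/n$. So Lemma \ref{lem:expansion} with $K=4$ and \eqref{eq:trunc} yield
\begin{equation}\label{eq:hullexp}
\EE f(\Xi^r)-\EE f(\zeta^r)=\sum_{k=2}^3\frac1k\int\EE D^kf(\zeta^r)\,\dint\nu_k+O\big(\|f\|_\infty\lambda^4n^{-2}\ln n\big).
\end{equation}

For the upper bound take $\lambda=n^{1/10}$ and $f(\chi):=h(\conv\chi)\ind{|h(\conv\chi)|\le n^{1/10}}$. The error term in \eqref{eq:hullexp} is then $O(1/n)$. We have $f(\Xi^r)=h(\conv\Xi)$ unless $\theta(\Xi)\le\rho$ or $|h(\conv\Xi)|>n^{1/10}$. By Lemma \ref{lem:cover} with $F=\RR^d$ and by Theorem \ref{thm:moments}, these events have probability $O(n^{-4})$. The Cauchy--Schwarz inequality gives $\EE f(\Xi^r)=\EE h(\conv\Xi)+O(1/n)$. The same holds for $\zeta$, by \eqref{eq:thetazeta} and the moment bounds for $N$.

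It remains to estimate the two integrals. Let $b:=\min\{\|x_1\|,\|x_2\|\}>\rho$. If $\theta(\zeta)>b$, then $x_1$ or $x_2$ lies in $\conv\zeta^r$, and $D^k_{x_1,\dots,x_k}f(\zeta^r)=0$. In any case this difference is at most $C(4+N)^m$ in absolute value. By \eqref{eq:thetazeta},
\[
|\EE D^k_{x_1,\dots,x_k}f(\zeta^r)|\le C\exp(-cn^d/b).
\]
On the other hand, Lemmas \ref{lem:tails}(ii) and \ref{lem:mass} show that for $k=2,3$ and $y\ge1$,
\[
\nu_k(b\ge n^d/y)\le C\big(n^{2d-1}(y/n^d)^2+\varepsilon\big)\le Cy^2/n .
\]
Summing over $y=1,2,4,\dots$ shows that both integrals are $O(1/n)$.

For the lower bound take $\lambda=1$ and $f(\chi)=\ind{\chi=\emptyset}$. Then $\EE f(\Xi^r)$ is the probability that $\conv\Xi$ lies in the centred ball of radius $\rho$, and likewise for $\zeta$. Since $D^kf=(-1)^kf$, the right-hand side of \eqref{eq:hullexp} equals
\[
\ee^{-C_d\omega_d}\big(\tfrac12\|\nu_2\|-\tfrac13\|\nu_3\|\big)+O(n^{-2}\ln n).
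\]
For $d\ge3$ we have $\|\nu_2\|\ge c/n$ and $\|\nu_3\|=O(n^{-2}\ln n)$. For $d=2$ the bracket is $\EE Z-\EE T+O(n^{-2})$. This is at least $c/n$, because $T\le Z/3$.
\end{proof}

\begin{corollary}\label{cor:faces}
For all $d\ge2$, $k\in\{0,\dots,d-1\}$ and $m\in\NN$, as $t\to\infty$,
\[
\EE f_k^m(\conv\Xi)=\EE f_k^m(\conv\zeta)+O\big(t^{-\frac1{d+1}}\big).
\]
In particular, $\EE f_0(\conv\Xi)=\frac{\pi^2}2+O(t^{-1/3})$ for $d=2$.
\end{corollary}
\begin{proof}
A $k$-face is determined by $k+1$ affinely independent vertices. So $f_k\le f_0^{k+1}$, and Theorem \ref{thm:hull} applies to $h=f_k^m$. The planar value $\EE f_0(\conv\zeta)=\pi^2/2$ is taken from \cite{KMTT}, see \cite[Corollary 5.9]{BBT}.
\end{proof}

\end{document}
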